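\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{known}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Square-root Cancellation for Additive Functions in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the average of an arbitrary additive function $g$ over an interval of length $h$ in $[X/2,X]$ differs from its long average by $O\big((h^{-1/2}+(\log X)^{-1/2+\e})B_g(X)\big)$ in the mean, where $B_g(X)^2$ is the Tur\'an--Kubilius variance. Both exponents $1/2$ are optimal. This improves a theorem of Mangerel, whose saving is $\sqrt{\log\log h/\log h}+(\log X)^{-1/800}$. We find the exact order of the best saving for $h\le(\log X)^{1-\e}$ and for $(\log X)^{2000}\le h\le\sqrt X$, and give applications to mean squares and to gaps.
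\end{abstract}
\maketitle

\section{Introduction}
Let $g:\mb N\to\mb C$ be additive, so that $g(mn)=g(m)+g(n)$ for coprime $m,n$. By the Tur\'an--Kubilius inequality, the standard deviation of $g$ on $[1,X]$ is $O(B_g(X))$, where
\[
B_g(X)^2:=\sum_{p^k\le X}\frac{|g(p^k)|^2}{p^k}.
\]
If neighbouring values of $g$ were independent, an average of $h$ of them would typically lie within $O(B_g(X)/\sqrt h)$ of the mean. We prove this for every additive function, up to an unavoidable error depending only on $X$.

\subsection{Matom\"aki--Radziwi\l\l{} type theorems for additive functions}
For an integer $h\ge1$ write
\[
S_hg(n):=\frac1h\sum_{n-h<m\le n}g(m),\qquad \bar g_X:=\frac2X\sum_{X/2<m\le X}g(m),
\]
\[
E_g(X,h):=\frac2X\sum_{X/2<n\le X}|S_hg(n)-\bar g_X|.
\]
The following analogue of the Matom\"aki--Radziwi\l\l{} theorem \cite{MR} is the best bound for general $g$ that we know of in the literature.

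\begin{known}[Mangerel {\cite[Thm.~1.1]{Man}}]
For additive $g$ and $10\le h\le X/100$,
\[
E_g(X,h)\ll\Big(\sqrt{\frac{\log\log h}{\log h}}+(\log X)^{-1/800}\Big)B_g(X).
\]
\end{known}

Its proof passes through the multiplicative function $e^{itg}$, at the cost of a square root in the saving. Menon \cite{Men} has since sharpened the multiplicative input, with a saving that is still logarithmic in $h$. Even square-root cancellation for $e^{itg}$ would give only $h^{-1/4}$ by that route. We work with $g$ directly.

\begin{thm}\label{main}
Let $\e>0$ and let $1\le h\le X/100$ be an integer.
\begin{enumerate}
\item[(a)] For every additive $g:\mb N\to\mb C$,
\[
E_g(X,h)\ll_\e\Big(\frac1{\sqrt h}+\frac1{(\log X)^{1/2-\e}}\Big)B_g(X).
\]
\item[(b)] If $h\ge(\log X)^{2000}$, then $E_g(X,h)\ll\sqrt{\log\log X/\log X}\,B_g(X)$.
\item[(c)] If $X$ is large and $h\le\sqrt X$, there is an additive $g$ with $B_g(X)=1$ and
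\[
E_g(X,h)\gg\frac1{\sqrt h}+\sqrt{\frac{\log\log X}{\log X}}.
\]
\end{enumerate}
\end{thm}

Thus (c) is the exact order of the best saving when $h\le(\log X)^{1-\e}$ or $(\log X)^{2000}\le h\le\sqrt X$. Between these ranges our bounds differ by a factor of at most $(\log X)^{o(1)}$, which we have not been able to remove.

\begin{rem}\label{rem:QRH}
We use the recent quasi-Riemann hypothesis theorem \cite{QRH}:
\begin{equation}\label{QRH}
\text{no Dirichlet $L$-function has a zero with $\mathrm{Re}\,s>7/8$.}
\end{equation}
It is needed only for the dependence on $X$. We also prove (a) from classical results alone, with $(\log X)^{-1/6+\e}$ as the second term. Any exponent larger than $1/6$ there improves the Vinogradov--Korobov bound $\zeta(1+it)\ll(\log t)^{2/3}$; see Section \ref{sec:lower}.
\end{rem}

We also obtain a mean-square estimate.

\begin{thm}\label{L2}
For additive $g$, $\lambda\ge1$, $\e>0$ and $1\le h\le X/100$,
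\begin{multline*}
\frac2X\sum_{X/2<n\le X}|S_hg(n)-\bar g_X|^2\\
\ll_\e\Big(\frac1h+\frac{\lambda}{(\log X)^{1/2-\e}}\Big)B_g(X)^2+\sum_{\substack{X^{1/4}<p^k\le X\\|g(p^k)|>\lambda B_g(X)}}\frac{|g(p^k)|^2}{p^k}.
\end{multline*}
\end{thm}

This contains \cite[Thm.~1.4]{Man}, which gives $o(B_g(X)^2)$ for a restricted class of $g$.

\subsection{An application to gaps}
In \cite[Prop.~5.1]{Man}, a saving $\delta$ in the average gap yields a saving in the first centred moment that is logarithmic in $1/\delta$. We get a power.

\begin{cor}\label{gaps}
Let $g$ be additive and $0<\delta\le1$. If $\sum_{1<n\le X}|g(n)-g(n-1)|\le\delta XB_g(X)$, then
\[
\frac1X\sum_{n\le X}|g(n)-\bar g_X|\ll_\e\big(\delta^{1/3}+(\log X)^{-1/2+\e}\big)B_g(X).
\]
\end{cor}

\subsection{The method and related work}
The large sieve handles prime powers up to $\sqrt X$. For larger primes we remove a local mean and a sparse set of integers, and show that what remains has very small two-point correlations.

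Dilating a correlation by primes is an idea of Tao \cite{Tao}, developed spectrally by Helfgott and Radziwi\l\l{} \cite{HR} and by Pilatte \cite{Pil}. Correlations of multiplicative functions at every scale were treated in \cite{Two}, with quantitative improvements in \cite{Lic,TP}. We borrow from the dilation graphs of \cite{Dil} (see also \cite{Wal}) the device of carrying many auxiliary primes and exchanging a few at each step. None of these graph theorems is used as an input. We prove the expansion estimate we need by viewing the graph as a random submatrix, in the spirit of Rudelson and Vershynin \cite{RV}. The typical factorizations and the major arc analysis follow \cite{MR,MRT}.

\section{Auxiliary Lemmas}
We may assume that $X$ is large and that $\e<1/100$ is fixed. Put $\LL:=\log X$. A quantity is \emph{negligible}, written $O(\LL^{-\infty})$, if it is $O_B(\LL^{-B})$ for every fixed $B$. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm or the operator norm, and $\mb E_XF:=X^{-1}\sum_{X/3<n\le X}F(n)$. Set
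\[
z:=\exp(\LL^{1/2-\e}),\quad Z:=\exp(\LL^{1/2}),\quad z_i:=\exp(\LL^{i\e}),\quad V:=\prod_{p\le z}(1-1/p).
\]
For $i\ge1$ let $\mc P_i$ be the set of primes in $(z_i,z_{i+1}]$. We write $\omega_{\mc Q}(n)$ for the number of distinct primes of $\mc Q$ dividing $n$. Factor $n=n^-n^+$, where $n^-$ is \emph{smooth} (all prime factors $\le z$) and $n^+$ is \emph{rough} (all prime factors $>z$). By Rankin's trick, only a negligible proportion of $n\le4X$ have $n^->Z$. By the fundamental lemma of the sieve, for an interval $J$,
\begin{equation}\label{FL}
\#\{r\in J\text{ rough}\}=V|J|(1+O(\LL^{-\infty}))\qquad(|J|\ge\sqrt Z).
\end{equation}

Let $\mc F_h(\alpha):=|h^{-1}\sum_{i\le h}e(i\alpha)|^2$. It is at most $\min\{1,(2h\,\mathrm{dist}(\alpha,\mb Z))^{-2}\}$, and orthogonality gives
\begin{equation}\label{fejer}
\sum_{0<b<s}\mc F_h(b/s)\le s/h.
\end{equation}

\begin{lem}\label{primes}
Let $\psi$ be $1$-bounded with period $s\le\LL^{O(1)}$, let $J\subset[1,N]$ be an interval, $N\le X^2$, and $1\le|t|\le X^2$. Then
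\[
\sum_{p\in J}\psi(p)p^{-it}\ll N/|t|+sN^{9/10}\LL^3.
\]
If $N\ge\exp(\LL^{2/3+\e})$, the bound $O(N/|t|+N\LL^{-\infty})$ holds without \eqref{QRH}.
\end{lem}
\begin{proof}
Expand $\psi$ in Dirichlet characters. These are then the standard consequences of, respectively, \eqref{QRH} and the Vinogradov--Korobov region together with Siegel's theorem.
\end{proof}

\begin{lem}\label{parseval}
Let $1\le R\le\LL^{O(1)}$, $R^{100}\le P\le X$ and $H=\lfloor P/R^2\rfloor$. Let $\mc R$ be a set of primes in $(P,2P]$, and let $a$ be bounded and supported on $(X/10,4X]$. Put
\[
Q(t)=\sum_{q\in\mc R}q^{-1-it},\quad\tilde a(t)=\sum_ma(m)m^{-1-it},\quad\Xi(t)=\min\{1,XR^2/|t|\}^2.
\]
Then, with $*$ denoting Dirichlet convolution,
\[
\|S_H(1_{\mc R}*a)\|^2\ll XP\int_{\mb R}|Q\tilde a|^2\,\Xi\,dt,\qquad\int_{\mb R}|\tilde a|^2\,\Xi\,dt\ll\frac{R^2}X\|a\|^2.
\]
The range $|t|>X^{1.01}$ contributes $O(X^{-1/200})$ to either integral.
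\end{lem}
\begin{proof}
The first bound is the Parseval inequality in the proof of \cite[Lem.~14]{MR}. The rest follows from the mean value theorem \cite[Thm.~9.1]{IK} on dyadic ranges.
\end{proof}

\begin{lem}\label{CRT}
Let $\mc Q$ be a set of primes $\le z$, let $\mc H$ be a set of at most $3\log z$ integers, and let $W\le X^{1/4}$. Let $\mc E$ consist of those $y$ in a given class modulo $W$ with $p\nmid y+a$ whenever $a\in\mc H$, $p\in\mc Q$ and $p\nmid W$. The proportion of $\mc E$ in any interval of length $\ge\sqrt X$ is $1+O(1/Z)$ times its natural density.
\end{lem}
\begin{proof}
Suppose $\varrho_p$ classes are excluded modulo $p$. If some $\varrho_p=p$, then $\mc E$ is empty. Otherwise its density is
\[
W^{-1}\prod(1-\varrho_p/p)\ge W^{-1}\exp(-O(\log z\log\LL))\ge(WZ)^{-1}.
\]
The Bonferroni inequalities at depth $v=\lceil\sqrt\LL\rceil$ show that the proportion differs from the density by
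\[
\ll\frac{(\sum\varrho_p/p)^v}{Wv!}+\frac{z^{2v}}{\sqrt X}\ll\frac1{WZ^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{random}
Let $P\le X$, and let $\mc R_1,\mc R_2$ be disjoint sets of primes in $(P,2P]$. Let $T$ be a matrix with rows $(a,q)$ and columns $(a',q')$, where $1\le a,a'\le P^2$, $q\in\mc R_1$ and $q'\in\mc R_2$. Suppose that
\begin{enumerate}
\item[(i)] $\|T\|\le P\tau$;
\item[(ii)] fixing either $q$ or $q'$ leaves a submatrix of norm $\le\sqrt P\tau$;
\item[(iii)] fixing $q$, $q'$, $a\bmod q$ and $a'\bmod q'$ leaves a submatrix of norm $\le\tau$.
\end{enumerate}
Let $T[y]$ be the submatrix given by $q\mid y+a$ and $q'\mid y+a'$. If the residues of $y$ modulo these primes are independent and uniform, then
\[
(\mb E\|T[y]\|^{2\nu})^{1/2\nu}\ll\LL\tau\qquad(1\le\nu\le\LL).
\]
\end{lem}
\begin{proof}
It suffices to take $\nu=\LL$. We use the matrix Chernoff inequality \cite[Thm.~1.1]{Tr}. If $Y_i$ are independent positive semidefinite $n\times n$ matrices with $\|Y_i\|\le b$ and $\|\sum\mb EY_i\|\le m$, then
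\[
\mb P\Big(\Big\|\sum Y_i\Big\|\ge t\Big)\le n(em/t)^{t/b}\qquad(t\ge m).
\]
Hence the $L^\nu$ norm of $\|\sum Y_i\|$ is $\ll m+b(\nu+\log n)$.

Let $\Pi_{q,c}$ project onto the indices $(a,q)$ with $a\equiv c\pmod q$, and let $\Pi_i=\sum_{q\in\mc R_i}\Pi_{q,-y}$. For a fixed matrix $M$, the matrix $M\Pi_iM^*$ is a sum of independent terms whose total expectation is at most $MM^*/P$. So, in $L^{2\nu}$,
\begin{equation}\label{oneside}
\|M\Pi_i\|\ll\|M\|/\sqrt P+\sqrt\LL\max_{q,c}\|M\Pi_{q,c}\|.
\end{equation}
Applied to adjoints, this gives $\|\Pi_1T\|\ll\sqrt{P\LL}\,\tau$ and $\|\Pi_1T\Pi_{q',c'}\|\ll\sqrt\LL\,\tau$ in $L^{2\nu}$. Taking the maximum over $(q',c')$ costs a factor $(4P^2)^{1/2\nu}\ll1$. Now condition on $\Pi_1$ and apply \eqref{oneside} with $M=\Pi_1T$.
\end{proof}

\section{An Expansion Estimate}\label{sec:exp}
Let $R=\LL^C$ with $C\ge10$ fixed, let $P\ge R^{100}$, and put $H=\lfloor P/R^2\rfloor$. Let $\mathfrak M\subset\mb R/\mb Z$ be the set of points within $R/P$ of a fraction with denominator $\le R$. Let $\Theta$ be the Fourier multiplier on $\ell^2(\mb Z)$ with symbol
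\[
\theta(\alpha)=\sum_{s\le R}\ \sum_{\substack{b\bmod s\\(b,s)=1}}\mc F_H(\alpha-b/s).
\]
The fractions are $R^{-2}$-separated, so $0\le\theta\le2$, and $1-\theta\ll R^{-2}$ on $\mathfrak M$. The kernel of $\Theta$ is real, even, supported in $(-H,H)$ and bounded by $R^2/H$. We denote the kernel of $1-\Theta$ by $\kappa$.

\begin{prop}\label{expand}
Let $\mc Q=\mc P_i$, $z_{i+2}\le P\le z$, $1\le|j|\le2\LL$ and $3C/\e\le k\le(\log\LL)^2$. Let $\mc R$ be a set of primes in $(P,2P]$. Suppose $|F_0|\le1$ and $F_0(pm)=F_0(m)$ for all $p\in\mc Q$ and $m\ge1$. Then there is an interval $(X/5,2X]\subset I\subset(X/10,4X]$ such that, with
\[
A(m)=F_0(m)1_{\omega_{\mc Q}(m)=k}1_I(m),\qquad f(u)=\sum_{q\in\mc R,\ q\mid u}A(u/q+j),
\]
we have
\[
\sum_r\Big|\sum_{q\in\mc R}A(qr+j)\Big|^2\le\langle\Theta f,f\rangle+O(XP\LL^4R^{-1/12}).
\]
\end{prop}

\begin{proof}
Put $f_q(u)=1_{q\mid u}A(u/q+j)$ and expand the square. The diagonal is $O(X)$, and a pair $q\ne q'$ contributes $\langle f_{q'},f_q\rangle$. As $\Theta$ is positive semidefinite, it suffices to prove the upper bound
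\begin{equation}\label{goal}
\sum_{q\ne q'}\langle(1-\Theta)f_{q'},f_q\rangle\le O(XP\LL^4R^{-1/12}).
\end{equation}

\emph{Step 1: auxiliary primes.} Put
\[
K=\lfloor\LL^{\e/2}\rfloor,\qquad L=\sum_{p\in\mc Q}\frac1p,\qquad\Delta=\binom{K+k}k.
\]
Then $e^L\le\LL$ and $R\le\Delta\le\exp((\log\LL)^3)$. Any product of at most $2K$ primes from $\mc Q$ is $P^{o(1)}$. The products of $K$ distinct primes from $\mc Q$ have reciprocal sum $\sim L^K/K!$ and occupy at most $\LL$ dyadic ranges. So for some $D$, the set $\mc D$ of those in $(D,2D]$ satisfies
\begin{equation}\label{Dsize}
|\mc D|\gg DL^K/(K!\,\LL).
\end{equation}
Let $\mc N=\{n\in\mb Z:\omega_{\mc Q}(n)=K+k\}$. Each $n\in\mc N$ has at most $\Delta$ divisors in $\mc D$. Define $U:\ell^2(\mc N\times\mc R)\to\ell^2(\mc D\times\mb Z)$ by
\[
(U\phi)_d(u)=\sum_{q\in\mc R}\phi(d(u+jq),q),
\]
where $\phi$ is extended by zero. Let $T=U^*(1-\Theta)U$, with $\Theta$ acting on $u$. Its entries are
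\begin{equation}\label{entries}
T((n,q),(n',q'))=\sum_{d\in\mc D,\ d\mid(n,n')}\kappa\Big(\frac{n-n'}d-j(q-q')\Big).
\end{equation}

\emph{Step 2: deterministic bounds.} With $\rho=R^{-1/3}$, we claim that
\begin{equation}\label{Unorm}
\|U\|^2\ll P\Delta\LL,\qquad\|(1-\Theta)U\|^2\ll\rho^{1/2}P\Delta\LL.
\end{equation}
We have $U^*\Phi(n,q)=\sum_{d\mid n}\Phi_d(n/d-jq)$. Sort $n$ by the product of its prime factors in $\mc Q$. By positivity we may let $n$ run over all multiples of that product, and $q$ over all integers in $(P,2P]$. This gives
\[
\|U^*\Phi\|^2\le\sum\nolimits^\dagger\Gamma,\qquad\Gamma:=\sum_{x\in\mb Z}\sum_{P<q\le2P}\Phi_d(wx-jq)\overline{\Phi_{d'}(w'x-jq)}.
\]
Here $\sum^\dagger$ is over $d,d'\in\mc D$ and $w,w'$ such that $dw=d'w'$ is a product of $K+k$ distinct primes of $\mc Q$. Thus $w/w'\in[1/2,2]$, and $\sum^\dagger1/w\ll\Delta\LL$ if either $d$ or $d'$ is fixed.

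Since $(j,w)=1$, an integer has $O(|J|/w)$ representations $wx-jq$ with $q$ in an interval $J$ of length $\ge w$. The same holds for $w'$. Hence $\Gamma\ll(P/w)\|\Phi_d\|\|\Phi_{d'}\|$, which proves the first claim.

The substitution $(x,q)\mapsto(x+jm,q+w'm)$ fixes $w'x-jq$ and adds $j(w-w')m$ to $wx-jq$. Average over $1\le m\le N':=\lfloor\rho P/w'\rfloor$. The range of $q$ moves by at most $\rho P$, so the same count and Plancherel's theorem give
\begin{equation}\label{Gamma}
\Gamma\ll\frac Pw\|\Phi_{d'}\|\Big(\int_0^1\big(\rho^2+\mc F_{N'}(j(w-w')\alpha)\big)|\widehat\Phi_d(\alpha)|^2d\alpha\Big)^{1/2}.
\end{equation}
We next show that, for fixed $d$ and $\alpha\notin\mathfrak M$,
\begin{equation}\label{minor}
\sum\nolimits^\dagger w^{-1}\mc F_{N'}(j(w-w')\alpha)\ll\rho\Delta\LL.
\end{equation}
The terms with $w=w'$ contribute at most $\LL$, and those with $\mc F_{N'}\le\rho^2$ are acceptable. In the others write $w=pv$ with $p\nmid w'$, so that $w'\mid dv$. We have $\sum1/v\le\LL$, and each $v$ allows at most $\Delta$ values of $w'$. Given $v$ and $w'$, the number $p>z_1$ lies in $[w'/2v,2w'/v]$. Those $p$ with $|w-w'|\le\rho w'$ therefore have $\sum1/p\ll\rho$, which is acceptable.

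In each remaining term, $j(w-w')\alpha$ is within $w'/(\rho^2P)$ of an integer. Thus $\alpha$ is within $R/P$ of a reduced fraction $b/s$ with $s\mid j(w-w')$. As $s=P^{o(1)}$, this fraction is determined by $\alpha$, and $s>R$ because $\alpha\notin\mathfrak M$. The $v$ with $(v,s)>1$ have $\sum1/v\le\LL^2/z_1$, which is negligible. For any other $v$, the number $p$ lies in one class modulo $s/(s,j)\ge1/\rho$, so again $\sum1/p\ll\rho$. This proves \eqref{minor}.

Now take $\Phi=(1-\Theta)\Psi$ in \eqref{Gamma} and apply Cauchy--Schwarz to $\sum^\dagger$. Using \eqref{minor} off $\mathfrak M$ and $1-\theta\ll R^{-2}$ on $\mathfrak M$, we obtain the second claim in \eqref{Unorm}.

The restriction of $U$ to a single $q$ has norm at most $\sqrt\Delta$. So $T$ satisfies (i) and (ii) of Lemma \ref{random} with some
\[
\tau\asymp\Delta\LL R^{-1/12}.
\]
For (iii), fix a row $(n,q)$, a prime $q'\ne q$, and the class of $n'$ modulo $q'$. The identity part of $1-\Theta$ forces $n'=n-dj(q-q')$ in \eqref{entries}. This determines $d$ modulo $q'$, and hence $d$ itself. In the part coming from $\Theta$, each $d\mid n$ allows at most one $n'$. The absolute row sum is therefore at most $1+\Delta R^2/H\le2$. The same holds for columns, and Schur's test gives (iii).

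\emph{Step 3: typical windows.} Fix a partition $\mc R=\mc R_1\sqcup\mc R_2$ and put $N=\lfloor P^2\rfloor$. Let $T_y$ be the submatrix of $T$ defined by
\[
n,n'\in(y,y+N],\quad q\in\mc R_1,\quad q'\in\mc R_2,\quad q\mid n,\quad q'\mid n'.
\]
In the coordinates $n-y$ and $n'-y$, the entries \eqref{entries} and membership in $\mc N$ depend on $y$ only through its residues modulo the primes of $\mc Q$. Condition on these and apply Lemma \ref{random} with $\nu=\lceil\log P\rceil$. For the average over a complete period in $y$ we get
\begin{equation}\label{trace}
\mb E\operatorname{tr}(T_yT_y^*)^\nu\le P^3\,O(\LL\tau)^{2\nu}.
\end{equation}

We transfer this to $\mc Y=[XDP/10,8XDP]\cap\mb Z$. Expand the trace over closed walks $(y+a_m,q_m)_{m\le2\nu}$, and specify also the set of $K+k$ primes of $\mc Q$ dividing each $y+a_m$. Each term is then a constant times the indicator of a set that is empty or of the kind in Lemma \ref{CRT}, with $W\le P^{4\nu}\le X^{1/4}$. So the averages over $\mc Y$ and over a period differ by $O(1/Z)$ times the average over $\mc Y$ of the same trace with all entries replaced by their absolute values.

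For $y\in\mc Y$, the absolute row and column sums of $T_y$ are
\begin{equation}\label{rows}
\ll\Delta R^2\LL.
\end{equation}
Indeed, $\sum|\kappa|\ll R^2$, and once $n,q,d$ and the argument $v$ of $\kappa$ are given, $q'$ divides the positive integer $n-d(v+jq)\le X^2$ and determines $n'$. The difference of the two averages is thus $\ll Z^{-1}P^3\exp(O(\nu(\log\LL)^3))\ll1$. By \eqref{trace} and H\"older's inequality,
\begin{equation}\label{avnorm}
\frac1{|\mc Y|}\sum_{y\in\mc Y}\|T_y\|\ll\LL\tau.
\end{equation}

\emph{Step 4: conclusion.} For $n\in\mc N$ let $\phi(n,q)=F_0(n/q)$ if $q\mid n$ and $XD/5<n/q\le4XD$, and $\phi(n,q)=0$ otherwise. Let $\phi_1,\phi_2$ be its restrictions to $\mc R_1,\mc R_2$. With $\sigma=L^{K+k}/(K+k)!$, the squared norm of $\phi$ on any window is $O(N\sigma)$.

A pair $n,n'$ contributing to $\langle T\phi_2,\phi_1\rangle$ has $|n-n'|\le P^{1+o(1)}$, and lies in $N-|n-n'|$ of the windows. Average over the windows, using \eqref{rows} for the error caused by $|n-n'|/N$. By \eqref{avnorm} and \eqref{Dsize},
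\[
\langle T\phi_2,\phi_1\rangle\ll XDP\sigma\LL\tau\ll|\mc D|XP\LL^4R^{-1/12},
\]
since $\sigma\Delta\le e^LL^K/K!$.

On the other hand, $\phi(d(u+jq),q)=1_{q\mid u}A_d(u/q+j)$, where
\[
A_d(m)=F_0(m)1_{\mc N}(dm)1_{I_d}(m),\qquad I_d=(XD/5d,\,4XD/d].
\]
Average over all partitions of $\mc R$. It follows that for some $d\in\mc D$, the bound \eqref{goal} holds with $A_d$ in place of $A$. Take $I=I_d$. Then $A$ and $A_d$ differ only at the $O(XK/z_1)$ integers $m\le4X$ with $(m,d)>1$. The left side of \eqref{goal} is a Hermitian form in $A$ of norm $O(P\LL)$, so \eqref{goal} follows.
\end{proof}

\section{Correlations at Typical Integers}
Fix $\ell=\lceil2160/\e\rceil$. Say that $n$ has \emph{type} $i$ if $i$ is the least index with $\omega_{\mc P_i}(n)\ge\ell$. Let $\mc S$ be the set of $n$ that have some type $i$ and a prime factor in $(z_{i+2},z]$. Membership in $\mc S$ depends only on $n^-$.

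\begin{lem}\label{atypical}
Let $G(n)=\sum_{p\mid n}\gamma(p)$, where $\gamma$ is supported on $(X^{2/5},X]$ and $\sum|\gamma(p)|^2/p\ll1$. Then
\[
\sum_{n\le2X,\ n\notin\mc S}|G(n)|\ll X\LL^{-1/2+5\e}.
\]
\end{lem}
\begin{proof}
A smooth $m\notin\mc S$ has fewer than $\ell$ distinct prime factors in all but at most two of the $\mc P_i$. So these $m$ have $\sum1/m\ll\LL^{3\e}(\log\LL)^{O_\e(1)}\ll\LL^{4\e}$. By the upper bound sieve and Cauchy--Schwarz,
\[
\sum_{r\le x\text{ rough}}|G(r)|\ll\sum_{p\le x}|\gamma(p)|\Big(1+\frac x{p\log z}\Big)\ll\frac x{\sqrt\LL}+\frac x{\log z}.
\]
Take $x=2X/m$ and sum over $m$.
\end{proof}

\begin{prop}\label{twopoint}
Let $\xi$ be $1$-bounded and supported on the rough numbers up to $4X$, with
\begin{equation}\label{meanzero}
\sum_{r\le x}\xi(r)=O(x\LL^{-\infty})\qquad(X/10Z\le x\le4X).
\end{equation}
Put $F(n)=\xi(n^+)1_{\mc S}(n)$. Then for $1\le|j|\le2\LL$ and any interval $J\subset(X/4,X]$,
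\[
\sum_{n\in J}F(n+j)\overline{F(n)}\ll X\LL^{-10}.
\]
The input \eqref{QRH} is not needed if $\xi(r)=\sum_{p\mid r}\gamma(p)$ for rough $r\le4X$, where $\gamma$ is $1$-bounded and supported on $(X^{2/5},X\exp(-\LL^{2/3+2\e})]$.
\end{prop}

\begin{proof}
Fix the type $i$ of $n+j$ and the type $i'$ of $n$. Replacing $(j,J)$ by $(-j,J+j)$ if necessary, assume $i\le i'$. Put $\mc Q=\mc P_i$, and fix also $k=\omega_{\mc Q}(n+j)\ge\ell$. The values $k>(\log\LL)^2$ occur with negligible density. The first factor is now $(F_01_{\omega_{\mc Q}=k})(n+j)$, with $F_0$ as in Proposition \ref{expand}.

For the second factor we use Ramar\'e's identity. Let $\mc Q'$ be the set of primes in $(z_{i'+2},z]$. Unless $q^2\mid n$ for some $q\in\mc Q'$, which happens with negligible density, the type $i'$ part of $F(n)$ equals
\[
\sum_{qr=n,\ q\in\mc Q'}b(r),\qquad b(r)=\frac{\xi(r^+)1_{r\text{ has type }i'}}{1+\omega_{\mc Q'}(r)}.
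\]
Split $\mc Q'$ into $O(\LL^{16})$ sets $\mc R$, each consisting of the primes in an interval $(P,P']$ with $P'\le(1+\LL^{-15})P$. Replacing the condition $qr\in J$ by $Pr\in J$ costs $O(X\LL^{-14})$ in total. Apply Cauchy--Schwarz in $r$, followed by Proposition \ref{expand} with $R=\LL^{720}$. Each piece is then $O(X\LL^{-28})$, which suffices, provided that
\begin{equation}\label{major}
\langle\Theta f,f\rangle=\sum_{s\le R}\sum_{(b,s)=1}\|S_H(fe(b\cdot/s))\|^2=O(XP\LL^{-\infty}).
\end{equation}

Fix $b/s$ and a large $B$. Split $\mc R$ into $O(R\LL^B)$ sets $\mc R'$, each consisting of the primes in one class $c\bmod s$ and in an interval of length at most $P\LL^{-B}$. Choose $q_0\in\mc R'$. The function $f$ has a mass $A(m)$ at each $q(m-j)$; move it to $qm-q_0j$, which is in the same class modulo $s$. For one $q$, the resulting change in $S_H(fe(b\cdot/s))$ has squared norm $\ll XP\LL^{1-B}H^{-2}$. The total change thus has squared norm $\ll XPR^4\LL^{1-B}$.

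Since $B$ is arbitrary, Lemma \ref{parseval} reduces \eqref{major} to
\begin{equation}\label{DP}
\int_{|t|\le X^{1.01}}|Q\tilde a|^2\,\Xi\,dt=O(\LL^{-\infty}),
\end{equation}
where $Q$ is formed from $\mc R'$ and $a(m)=A(m)e(bcm/s)$. Fix a large $B'$.

\emph{The range $|t|\le\LL^{B'}$.} Outside a set of negligible density,
\[
F_0(m)1_{\omega_{\mc Q}(m)=k}=\frac1k\sum_{pm'=m,\ p\in\mc Q}F_0(m')1_{\omega_{\mc Q}(m')=k-1}.
\]
Sum $a(m)$ over any interval, and apply the Siegel--Walfisz theorem to $p>z_1$. Up to $O(X\LL^{-\infty})$, this replaces $e(bcm/s)$ by $c_s(m)/\varphi(s)$, where $c_s$ is the Ramanujan sum. The summand is now $\xi(m^+)$ times a bounded function of $m^-$. Applying \eqref{meanzero} for each $m^-\le Z$ shows that the sum is $O(X\LL^{-\infty})$. By partial summation, $\tilde a(t)$ is negligible in this range.

\emph{The range $|t|>\LL^{B'}$.} Here Lemma \ref{primes} gives $Q(t)\ll\LL^{-B'}$. By Lemma \ref{parseval} the contribution is $O(R^2\LL^{-2B'})$. As $B'$ is arbitrary, \eqref{DP} follows.

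\emph{The same range without \eqref{QRH}.} Suppose $\xi$ has the special form in the statement. We need only consider the set $\mc T$ of $t$ with $|Q(t)|>P^{-1/200}$. By \cite[Lem.~8]{MR}, a $1$-spaced set of $|t|\le T_0$ on which $|Q|\ge P^{-\delta}$ has
\[
\ll(T_0P)^{2\delta}\exp(2\log T_0\log\log T_0/\log P)
\]
elements. In our case this is $O(X^{1/90})$. For a $1$-spaced set $\mc T'\subset[-T_0,T_0]$ we also have the Hal\'asz--Montgomery inequality (see \cite[Sec.~2.1]{Men})
\[
\sum_{t\in\mc T'}\Big|\sum_{N\le n\le2N}c_nn^{-it}\Big|^2\ll\big(N\log N+|\mc T'|T_0^{1/6}N^{1/2}\big)\sum|c_n|^2.
\]
Hence $\int_{\mc T}|G(t)|^2dt\ll\LL$ for any sum $G(t)=\sum\gamma(p)p^{-1-it}$ over a subset of a dyadic range.

Now $A(n)=1_I(n)\sum_{pm=n}\gamma(p)\beta(m^-)$ with $|\beta|\le1$. Split $p$ into classes modulo $s$ and intervals $(p_0,(1+\LL^{-B'/4})p_0]$, and replace $pm\in I$ by $p_0m\in I$. By Lemma \ref{parseval}, the error contributes $O(R^2\LL^{-B'/4})$ to \eqref{DP}. We are left with $O(R\LL^{1+B'/4})$ products $G(t)M(t)$, where
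\[
M(t)=\sum_{p_0m\in I}\beta(m^-)e(b'm/s)m^{-1-it}
\]
and $m\gg\exp(\LL^{2/3+2\e})$. All but a negligible proportion of these $m$ have largest prime factor above $\exp(\LL^{2/3+\e})$. That prime does not affect $m^-$. Summing over it first, by the classical part of Lemma \ref{primes}, gives $M(t)\ll\LL^{1-B'}$. The integral over $\mc T$ is therefore $O(R^2\LL^{-B'/4})$, and \eqref{DP} follows again.
\end{proof}

\section{Additive Functions in Short Intervals: The $\ell^1$ Theorem}
Normalize $B_g(X)=1$, and put $\gamma(p^k)=g(p^k)-g(p^{k-1})$ for $p^k\le X$. Then
\begin{equation}\label{gamma}
\sum_{p^k\le X}|\gamma(p^k)|^2p^{-k}\ll1.
\end{equation}
For any $\gamma$ satisfying \eqref{gamma}, define
\[
G_\gamma(n)=\sum_{p^k\le X}\gamma(p^k)\big(1_{p^k\mid n}-p^{-k}\big).
\]
Cauchy--Schwarz gives $\sum|\gamma(p^k)|\ll X\LL^{-1/2}$. Therefore
\begin{equation}\label{centre}
\bar g_X=\sum_{p^k\le X}\frac{\gamma(p^k)}{p^k}+O(\LL^{-1/2}),\qquad g(n)-\bar g_X=G_\gamma(n)+O(\LL^{-1/2})
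\end{equation}
for $n\le X$. Deleting a set of prime powers from $\gamma$ changes $S_hG_\gamma$ in the mean by $O(\sum|\gamma(p^k)|p^{-k})$, summed over that set. In particular:
\begin{itemize}
\item the $p^k$ with $|\gamma(p^k)|>\LL$, and the $p^k>\sqrt X$ with $k\ge2$, cost $O(1/\LL)$;
\item the primes $p>X/M$ cost $O(\sqrt{\log M/\LL})$, for $2\le M\le\sqrt X$.
\end{itemize}

\subsection{Proof of Theorem \ref{main}(a)}
\begin{lem}\label{small}
If $\gamma$ satisfies \eqref{gamma} and is supported on $p^k\le\sqrt X$, then $\mb E_X|S_hG_\gamma|^2\ll1/h$.
\end{lem}
\begin{proof}
We have
\[
G_\gamma(n)=\sum_{p^i\le\sqrt X}a(p^i)\sum_{b\bmod p^i,\ p\nmid b}e(bn/p^i),\qquad a(p^i)=\sum_{k\ge i}\gamma(p^k)p^{-k}.
\]
By the large sieve and \eqref{fejer}, the mean square is $\ll h^{-1}\sum p^i|a(p^i)|^2$. This is $O(1/h)$ by Cauchy--Schwarz and \eqref{gamma}.
\end{proof}

For the largest primes we must subtract a local mean. Put $\eta=1/z_1$.

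\begin{lem}\label{local}
Let $\gamma$ satisfy \eqref{gamma} and $|\gamma|\le\LL$, and be supported on the primes in $(X/Z^2,\eta^2X]$. Put $G(n)=\sum_{p\mid n}\gamma(p)$ and, for $0<v\le4X$,
\[
\mu(v)=\frac1{V\eta v}\sum_{\substack{v<r\le(1+\eta)v\\r\text{ rough}}}G(r),\qquad G^\sharp(n)=\mu(n^+).
\]
Then $\mu\ll\LL$, and the restriction of $G-\mu$ to rough numbers satisfies \eqref{meanzero}. Moreover,
\[
\sum_{n\le X,\ n\notin\mc S}|G^\sharp(n)|\ll X\LL^{-1/2+5\e},\qquad\sum_{n\le X}|G^\sharp(n)|^2\ll X\LL^{-1/2},
\]
and $\mb E_X|S_hG^\sharp-\sum_p\gamma(p)/p|^2\ll1/h$ for $h\le2\LL$.
\end{lem}
\begin{proof}
The function $\mu$ vanishes for $v\le X/2Z^2$, and $\mu\ll\LL$ by \eqref{FL}. Let $r,r'$ denote rough numbers. By \eqref{FL}, the coefficient of $G(r')$ in $\sum_{r\le x}\mu(r)$ is $1+O(\LL^{-\infty})$ for $r'\le x$, is $O(1)$ for $x<r'\le(1+\eta)x$, and is zero beyond. This gives \eqref{meanzero}. It also gives $\sum_{r\le x}|\mu(r)|\ll\sum_{r\le2x}|G(r)|$, so the first displayed bound follows from Lemma \ref{atypical}.

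For $X/2Z^2<v\le X$, the Brun--Titchmarsh inequality bounds the number of nonzero terms in $\mu(v)$ by
\[
\ll\frac{\eta v}\LL\sum_{r'\le2Z^2}\frac1{r'}\ll V\eta v\LL^{-1/2}.
\]
Cauchy--Schwarz now gives $\sum_{r\le x}|\mu(r)|^2\ll\LL^{-1/2}\sum_{r\le2x}|G(r)|^2$ for $x\le X$. The second bound follows, as $\sum_{n\le2X}|G(n)|^2\ll X$.

For the last claim, partition $(X/3,X]$ into intervals $J$ of length $\asymp\eta^2X$, and pick $x\in J$. For $n$ within $2\LL$ of $J$, the value $G^\sharp(n)$ differs negligibly from $f_x(n):=\mu(x/n^-)$. The latter vanishes unless $n^-\le2Z^2$.

Let $\mathbf n$ be Haar distributed on $\prod_{p\le z}\mb Z_p$. Prescribing the smooth parts of two shifts of $n$ to be $m_1,m_2\le2Z^2$ defines a disjoint union of sets as in Lemma \ref{CRT}, with $W=(m_1m_2)^2$. So the means and two-point correlations of $f_x$ on $J$ agree with those of $f_x(\mathbf n)$, up to negligible errors. Since $\mb P(\mathbf n^-=m)=V/m$,
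\[
\mb Ef_x(\mathbf n)=\frac1{\eta x}\sum_{x<n\le(1+\eta)x}G(n)=\sum_p\frac{\gamma(p)}p+O(\eta\LL).
\]
The function $f_x$ is invariant under multiplication by units. Its Fourier coefficient at a reduced fraction $b/s$, with $s$ smooth, is therefore a number $a_s$ independent of $b$. By \eqref{fejer} and $s\le\varphi(s)/V$,
\[
\mb E|S_hf_x(\mathbf n)-\mb Ef_x(\mathbf n)|^2\le\frac1h\sum_{s>1}s|a_s|^2\le\frac{\mb E|f_x(\mathbf n)|^2}{hV}.
\]
Averaged over $J$, the right side is $\ll h^{-1}\LL^{-1/2}\log z\le1/h$.
\end{proof}

\begin{prop}\label{split}
Let $\gamma$ satisfy \eqref{gamma} and let $h\le X/100$. On $(X/2,X]$ we can write $S_hG_\gamma=G'+G''$, where $|G'|^2$ has mean $O(1/h+1/\LL)$ and $|G''|$ has mean $O(\LL^{-1/2+5\e})$. Without \eqref{QRH}, the same holds with $O(\LL^{-1/6+\e})$ as the second bound.
\end{prop}
\begin{proof}
For integers $h\ge h_0$, the operator $S_h$ is a convex combination of translates, by less than $h$, of operators $S_{h'}$ with $h_0\le h'<2h_0$. So it suffices to treat $h\le2\LL$, on the larger interval $(X/3,X]$.

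Make the deletions listed above with $M=\eta^{-2}$, and put them into $G''$. Write what is left as $\gamma_0+\gamma_1+\gamma_2$, supported respectively on $p^k\le\sqrt X$, on $X^{2/5}<p\le X/Z^2$, and on $X/Z^2<p\le\eta^2X$. By moving a bounded constant between $\gamma_0$ and $\gamma_1$ on the primes in $(X^{2/5},X^{1/2}]$, we arrange that $\sum\gamma_1(p)/p=0$. Lemma \ref{small} handles $\gamma_0$.

Put $G_i(n)=\sum_{p\mid n}\gamma_i(p)$ for $i=1,2$. By \eqref{FL}, applied to $[1,x/p]$, the restriction of $G_1$ to rough numbers satisfies \eqref{meanzero}. Let $G^\sharp$ be given by Lemma \ref{local} for $\gamma_2$. Then $G^\flat:=G_1+G_2-G^\sharp$ is a function of $n^+$ that is $O(\LL)$, satisfies \eqref{meanzero}, and has mean square $O(1)$ on $[1,X]$. Expanding the square and applying Proposition \ref{twopoint}, we find
\[
\mb E_X|S_h(G^\flat1_{\mc S})|^2\ll1/h+\LL^{-8}.
\]
We put this term and $S_hG^\sharp-\sum\gamma_2(p)/p$ into $G'$. The remaining term $S_h(G^\flat1_{\mc S^c})$ goes into $G''$, by Lemmas \ref{atypical} and \ref{local}.

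To avoid \eqref{QRH}, take $M=\exp(\LL^{2/3+2\e})$ instead. This costs $O(\LL^{-1/6+\e})$. Then $\gamma_2=0$, and the last assertion of Proposition \ref{twopoint} applies.
\end{proof}

Together with \eqref{centre}, this proves Theorem \ref{main}(a) and its variant in Remark \ref{rem:QRH}, after renaming $\e$.

\subsection{Proof of Theorem \ref{main}(b)}
Here the average over $h$ shifts takes the place of the auxiliary primes. Put
\[
R=\LL^{200},\qquad h_2=\lfloor X/R^{20}\rfloor,\qquad z'=\exp\big(\sqrt{\LL\log\LL}\big),\qquad\delta=\sqrt{\log\LL/\LL}.
\]
As before, it suffices to show $\mb E_X|S_hG_\gamma|\ll\delta$ for $h\asymp R^{10}$. By Lemma \ref{small} and the deletions above, we may assume that $|\gamma|\le\LL$ and that $\gamma$ is supported on the primes in $(\sqrt X,X/R^{30}]$. Let $G(n)=\sum_{p\mid n}\gamma(p)$. Then $S_{h_2}G=\sum\gamma(p)/p+O(1/R)$. By duality, it is enough to prove
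\begin{equation}\label{dual}
\sum_nG(n)\Psi(n)\ll\delta X,\qquad\Psi=S_h^*\Psi_1,\quad\Psi_1=(1-S_{h_2})^*\Psi_0,
\end{equation}
for every $1$-bounded $\Psi_0$ supported on $(X/3,X]$.

By the upper bound sieve and Cauchy--Schwarz, the $n$ with no prime factor in $(R^{100},z']$ contribute
\[
\ll X\sum_p\frac{|\gamma(p)|}p\cdot\frac{\log\LL}{\log\min\{X/p,z'\}}\ll\delta X.
\]
To the other $n$ we apply Ramar\'e's identity; square factors cost $O(X/R)$. After a dyadic decomposition and Cauchy--Schwarz, \eqref{dual} follows from
\begin{equation}\label{goalb}
\sum_r\Big|\sum_{q\in\mc R}\Psi(qr)\Big|^2\ll XP\LL^{-10},
\end{equation}
where $R^{100}\le P\le z'$ and $\mc R$ is the set of primes in a subinterval of $(P,2P]$.

We use the notation of Section \ref{sec:exp}, now with $D=1$, $\mc N=\mb Z$, and
\[
U\phi(u)=\sum_{q\in\mc R}\frac1h\sum_{0\le j<h}\phi(u+jq,q),\qquad T=U^*(1-\Theta)U.
\]
The entries of $T$ are $h^{-2}\sum_{j,j'}\kappa(n-jq-n'+j'q')$. The operator $UU^*$ has symbol $\sum_q\mc F_h(q\alpha)\ll P$. If $\alpha\notin\mathfrak M$, Dirichlet's theorem gives a reduced fraction with $|\alpha-b/s|\le s^{-2}$ and $R<s\le P/R$. Any $s$ consecutive integers $q$ then contribute $O(1+s/h)$ to the symbol. Hence $\|(1-\Theta)U\|^2\ll P/R$.

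The restriction of $U$ to one $q$ has norm at most $1$. In the submatrices of Lemma \ref{random}(iii), the absolute row and column sums are at most $1/h+R^2/H$, because $h<P$. So that lemma applies with $\tau\asymp R^{-1/2}$.

Take $\nu=\lfloor\LL/(20\log P)\rfloor$ in \eqref{trace}. The trace is a sum of at most $P^{6\nu}\le X^{3/10}$ indicators of residue classes, with $1$-bounded coefficients. Passing to $\mc Y$ changes its average by $O(X^{-7/10})=O(P^{-2\nu})$. Since $P^{3/2\nu}\le\LL^{31}$, the average of $\|T_y\|$ over $\mc Y$ is $O(\LL^{32}R^{-1/2})$.

Apply this to $\phi(n,q)=1_{q\mid n}\Psi_1(n/q)$, which has squared norm $O(N)$ on each window. We have $U\phi=f:=1_{\mc R}*\Psi$. Nonzero entries of $T$ have $|n-n'|\ll hP$, and the absolute row sums of $T_y$ are $O(R^2\LL)$, as in \eqref{rows}. So averaging over windows incurs an error $O(XhR^2\LL)$. Averaging also over partitions of $\mc R$, as in Step 4, bounds the left side of \eqref{goalb} by
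\[
\langle\Theta f,f\rangle+O(XP\LL^{32}R^{-1/2}).
\]

Finally, split $q$ into classes $c\bmod s$. By Lemma \ref{parseval},
\[
\langle\Theta f,f\rangle\ll R^4XP\max\int|Q\tilde a|^2\,\Xi\,dt,\qquad a(m)=\Psi(m)e(bcm/s),
\]
where the maximum is over $s\le R$ and $(bc,s)=1$. For $R^4<|t|\le X^{1.01}$, Lemma \ref{primes} gives $Q\ll R^{-4}$, and this part of the integral is $O(R^{-6})$. For $|t|\le R^4$ we have
\[
\tilde a(t)=\sum_n\Psi_0(n)\,(1-S_{h_2})S_h\psi(n),\qquad\psi(m)=e(bcm/s)m^{-1-it}.
\]
If $s>1$, then $S_h\psi\ll R^{-9}/X$. If $s=1$, then $(1-S_{h_2})\psi\ll R^{-16}/X$. In both cases $\tilde a(t)\ll R^{-9}$. Thus $\langle\Theta f,f\rangle\ll XP/R^2$, and \eqref{goalb} follows. \qed

\subsection{Proof of Theorem \ref{main}(c)}\label{sec:lower}
Let $h\le\sqrt X$, and let $E^*$ be the supremum of $E_g(X,h)/B_g(X)$. First take $g(n)=1_{p\mid n}$ for a prime $p\in(2h,4h]$. Then $B_g(X)\asymp h^{-1/2}$, and $S_hg$ takes each of the values $0$ and $1/h$ on a positive proportion of $(X/2,X]$. Hence $E^*\gg h^{-1/2}$.

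Next let $\LL\le t\le X^{1/4}$ and $2\le Y\le X^{1/4}$, and take
\[
g(n)=\sum_{p\mid n,\ X/2Y<p\le X}p^{it}\log p,
\]
so that $B_g(X)^2\ll\LL\log Y$. Let $\psi(n)=W(n/X)n^{-it}$, where $W$ is a fixed smooth function supported in $(1/2,1)$ with integral $1$. By the prime number theorem,
\[
\sum_ng(n)\psi(n)=X\sum_{m\le Y}m^{-1-it}+O(X).
\]
Replacing $g$ by $S_hg-\bar g_X$ changes the left side by $O(\LL(ht+X/t))=O(X)$. Therefore
\begin{equation}\label{zeta}
\Big|\sum_{m\le Y}m^{-1-it}\Big|\ll1+E^*\sqrt{\LL\log Y}.
\end{equation}
Take $Y=\sqrt\LL$. By Dirichlet's theorem there is $t=n\LL$, with $1\le n\le10^Y$, such that $\mathrm{Re}\,m^{it}\ge1/2$ for all $m\le Y$. Then \eqref{zeta} gives $E^*\gg\sqrt{\log\LL/\LL}$. \qed

\medskip
For the last assertion of Remark \ref{rem:QRH}, take $X=t^4$, $h=\lfloor\sqrt X\rfloor$ and $Y=\exp(\LL^{2/3+\e})$. By Vinogradov's estimate for zeta sums, the sum in \eqref{zeta} is $\zeta(1+it)+O(1)$. So a bound $E^*\ll\LL^{-\beta}$ with $\beta\le1/2$ implies $\zeta(1+it)\ll(\log t)^{5/6-\beta+\e}$.

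\section{Mean Squares and Gaps}
We keep the normalization $B_g(X)=1$.

\begin{proof}[Proof of Theorem \ref{L2}]
The Tur\'an--Kubilius inequality handles the part of $g$ supported on the prime powers in the last sum of the theorem. So we may assume $|g(p^k)|\le\lambda$ for $X^{1/4}<p^k\le X$. By \eqref{centre} and Lemma \ref{small}, it remains to treat the restriction $\gamma'$ of $\gamma$ to $p^k>\sqrt X$.

For $n\le X$, the sum $\sum_{p^k\mid n}\gamma'(p^k)$ involves at most one prime $p$. It telescopes to $g(p^a)-g(p^b)$, where $p^a>\sqrt X$ and either $b=0$ or $p^b>X^{1/4}$. Thus $G_{\gamma'}\ll\lambda$. Write $S_hG_{\gamma'}=G'+G''$ as in Proposition \ref{split}. Considering which of $|G'|$ and $|G''|$ is larger, we get
\[
|S_hG_{\gamma'}|^2\ll|G'|^2+\lambda|G''|.
\]
Averaging completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
Let $h=\lceil\min\{\delta^{-2/3},\LL\}\rceil$. By telescoping,
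\[
\sum_{h<n\le X}|g(n)-S_hg(n)|\le h\delta X\ll\delta^{1/3}X.
\]
Apply Theorem \ref{main}(a) at each scale $Y=X/2^i\ge X/\LL$. At these scales, \eqref{centre} and Cauchy--Schwarz give $\bar g_Y-\bar g_X\ll\sqrt{\log\LL/\LL}$. Summing over $i$ gives the required bound for the $n>X/\LL$. The remaining $n$ contribute $O(\LL^{-1/2})$ to the mean, by Cauchy--Schwarz and the Tur\'an--Kubilius inequality.
\end{proof}

\end{document}
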